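\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\subjclass[2020]{Primary 46E35, 46B70. Secondary 31B15, 26A33.}

\title[Interpolation in arbitrary domains]{The interpolation space $(L^p(\Omega),W^{1,p}(\Omega))_{s,p}$ and the Bourgain-Br\'ezis-Mironescu formula in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the real interpolation space between $L^p(\Omega)$ and $W^{1,p}(\Omega)$ for every open set $\Omega\subset\mathbb{R}^n$. Its seminorm is equivalent to the integral, with respect to the $p$-modulus, of a fractional difference quotient along the curves of $\Omega$, with constants that depend only on $s$ and $p$. This integral satisfies a Bourgain-Br\'ezis-Mironescu formula in every bounded domain. We also describe all the spaces $(L^p(\Omega),W^{1,p}(\Omega))_{s,q}$ by capacities of level sets.
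\end{abstract}

\keywords{Real interpolation, fractional Sobolev spaces, modulus of curve families, irregular domains.}

\maketitle

\section{Introduction}

For a smooth bounded domain $\Omega\subset\mathbb{R}^n$, $1<p<\infty$ and $f\in W^{1,p}(\Omega)$, Bourgain, Br\'ezis and Mironescu \cite{BBM} proved that
\begin{equation}
\label{BBM}
\lim_{s\nearrow 1}(1-s)\int_\Omega\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dx\,dy=K_{n,p}\int_\Omega|\nabla f|^p\,dx,
\end{equation}
where $K_{n,p}$ depends only on $n$ and $p$. As Milman \cite{M} explained, this limit is tied to a second fact: the double integral defines the real interpolation space $(L^p(\Omega),W^{1,p}(\Omega))_{s,p}$. Both statements can fail in irregular domains, already in a disc with a slit. The purpose of this paper is to give one expression for which both are true in every domain.

Several substitutes for \eqref{BBM} have been considered. Br\'ezis \cite[Open problem 1]{B} proposed to replace $|x-y|$ by the geodesic distance, and Leoni and Spector \cite{LS,LS2} found a modified limit that is valid in arbitrary domains. Drelichman and Dur\'an \cite{DD} showed that \eqref{BBM} holds in every bounded domain if one only integrates over $|x-y|<\tau\operatorname{dist}(x,\partial\Omega)$, with $0<\tau<1$. For functions of bounded variation, see \cite{LW}. Recently, Mishra and Mohanta \cite{MM} proved that, under the measure density condition, the unmodified formula characterizes extension domains.

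Much less is known about the interpolation space. It is given by the restricted double integral for a certain class of irregular domains \cite{DD2}, and by a Besov seminorm in doubling spaces that support a Poincar\'e inequality \cite{GKS}. The result of \cite{ADD} holds in every bounded domain, but for a different couple, in which the gradient is weighted by the distance to the boundary. The description of $(L^p(\Omega),W^{1,p}(\Omega))_{s,p}$ for arbitrary $\Omega$ is singled out in \cite{DD} as a difficult open problem. Theorem \ref{teo1} below gives such a description.

To state it, let $\Omega\subset\mathbb{R}^n$ be open and $1\le p<\infty$. For $f\in L^p(\Omega)$ and $0<s<1$, set
$$
K(t,f)=\inf_{h\in W^{1,p}(\Omega)}\big(\|f-h\|_p+t\|\nabla h\|_p\big),\qquad |f|_{s,p}^p=\int_0^\infty\frac{K(t,f)^p}{t^{sp}}\,\frac{dt}{t}.
$$
The $K$-functional of the couple $(L^p(\Omega),W^{1,p}(\Omega))$ is comparable to $K(t,f)+\min(1,t)\|f\|_p$. Hence $\|f\|_p+|f|_{s,p}$ is equivalent to the norm of $(L^p(\Omega),W^{1,p}(\Omega))_{s,p}$.

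By a \emph{curve} we mean a map $\gamma:[0,\ell]\to\Omega$ parametrized by arc length, where $0<\ell=\ell(\gamma)<\infty$. It need not be injective. We write $\int_\gamma\rho=\int_0^\ell\rho(\gamma(\sigma))\,d\sigma$. A Borel function $\rho:\Omega\to[0,\infty]$ is \emph{admissible} for a family of curves $\Gamma$ if $\int_\gamma\rho\ge1$ for all $\gamma\in\Gamma$. The \emph{modulus} $\Mod_p\Gamma$ is the infimum of $\int_\Omega\rho^p\,dx$ over all admissible $\rho$. It is an outer measure on the set of curves, and we integrate a function $\Phi\ge0$ on this set in the sense of Choquet:
$$
\int\Phi^p\,d\Mod_p=\int_0^\infty p\lambda^{p-1}\Mod_p\{\gamma:\Phi(\gamma)>\lambda\}\,d\lambda.
$$
Our replacement for the double integral in \eqref{BBM} is
$$
[f]_{s,p}^p=\int(D_sf)^p\,d\Mod_p,\qquad\mbox{where}\quad D_sf(\gamma)=\frac{1}{\ell(\gamma)^{1+s}}\int_\gamma\int_\gamma|f(x)-f(y)|.
$$

\begin{theorem}
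\label{teo1}
Let $\Omega\subset\mathbb{R}^n$ be an open set, $1\le p<\infty$ and $0<s<1$. There is a constant $C$, depending only on $s$ and $p$, such that for all $f\in L^p(\Omega)$
$$
C^{-1}|f|_{s,p}\le[f]_{s,p}\le C|f|_{s,p}.
$$
In particular, $(L^p(\Omega),W^{1,p}(\Omega))_{s,p}=\{f\in L^p(\Omega):[f]_{s,p}<\infty\}$.
\end{theorem}

\begin{theorem}
\label{teo2}
Let $\Omega\subset\mathbb{R}^n$ be a bounded domain, $1<p<\infty$ and $f\in L^p(\Omega)$. Then
$$
\lim_{s\nearrow1}(1-s)[f]_{s,p}^p=3^{-p}\int_\Omega|\nabla f|^p\,dx,
$$
where the right-hand side is understood to be infinite if $f\notin W^{1,p}(\Omega)$.
\end{theorem}

\begin{remark}
As in the proposal of Br\'ezis, distances are measured along curves, but now all curves are used and they are counted by the modulus. The geodesic distance between two rooms joined by a thin tube hardly depends on the width of the tube, whereas the modulus of the curves that run through it is proportional to its cross-section. The set function $\Mod_p$ depends on $\Omega$ and $p$, but not on $s$ or $f$. Estimating it in a given domain remains a geometric problem, as for the capacities in the criteria of Maz'ya \cite{Ma}.
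\end{remark}

\begin{remark}
By the spectral theorem, $|f|_{s,2}$ is comparable to $\|(-\Delta_N)^{s/2}f\|_2$, where $\Delta_N$ is the Neumann Laplacian. Thus Theorem \ref{teo1} describes the domains of these fractional powers, in any open set, in terms of extremal length.
\end{remark}

The proof also gives a formula of coarea type, which covers every value of the second interpolation index. For disjoint $E,F\subset\Omega$, let $\capa_p(E,F)$ be the modulus of the curves joining $E$ and $F$. For compact sets this is the usual condenser capacity \cite{H}. Set
$$
C_t(E,F)=\inf\big\{|S|+t^p\capa_p(E\setminus S,F\setminus S):S\subset\Omega\mbox{ Borel}\big\}
$$
and
$$
\omega(t,f)^p=\iint_{a<b}(b-a)^{p-2}\,C_t(\{f\le a\},\{f\ge b\})\,da\,db.
$$

\begin{theorem}
\label{teo3}
Let $\Omega\subset\mathbb{R}^n$ be an open set, $1<p<\infty$, $0<s<1$ and $1\le q\le\infty$. The norm of $(L^p(\Omega),W^{1,p}(\Omega))_{s,q}$ is equivalent on $L^p(\Omega)$ to
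$$
\|f\|_p+\|t^{-s}\omega(t,f)\|_{L^q((0,\infty),\,dt/t)},
$$
with constants depending only on $s$, $p$ and $q$.
\end{theorem}

The closest earlier result that we know concerns first order spaces. Williams \cite{W} recovers $\|\nabla f\|_p^p$ as the limit, when $\delta\to0$, of $\delta^p$ times the modulus of the curves at whose endpoints $f$ differs by at least $\delta$. We also borrow the dyadic truncation method from \cite{Ma}, and the construction of Sobolev functions as weighted distances from the theory of upper gradients \cite{HKST}. The pointwise inequality \eqref{pointwise} below is in the spirit of the fractional Haj{\l}asz gradients of \cite{KYZ}.

There are two main difficulties. First, the definition of the modulus only gives estimates of weak type, and the corresponding strong estimate is false for $s=1$. Second, a function admissible for $\{D_sf>\lambda\}$ controls curves of all lengths at once, while $|f|_{s,p}$ adds up the cost of each length separately. Near a narrow passage, the same piece of that function can serve arbitrarily many lengths, and we have to show that it need not be paid for repeatedly. The first difficulty is dealt with in Lemma \ref{lema2} and Step 1 of Section 3, and the second in Step 4 of that section. Theorems \ref{teo2} and \ref{teo3} are proved in the last two sections.

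\section{Preliminary results}

Functions are real valued and are identified with Borel representatives. We write $\Mod$ for $\Mod_p$. Unless otherwise stated, $C$ depends only on $s$ and $p$. A property holds for \emph{almost every curve} if it fails only on a family of modulus zero. For the basic facts that follow we refer to \cite{F,HKST}.

If $g\ge0$ is a Borel function and $\lambda>0$, then
\begin{equation}
\label{cheb}
\Mod\Big\{\gamma:\int_\gamma g\ge\lambda\Big\}\le\lambda^{-p}\|g\|_p^p.
\end{equation}
Hence, for almost every curve, $\int_\gamma g$ is finite if $g\in L^p(\Omega)$, and zero if $g=0$ a.e. In particular, $[f]_{s,p}$ does not depend on the representative of $f$. Since the modulus is countably subadditive,
\begin{equation}
\label{sup}
\int\Big(\sup_i\Phi_i\Big)^p\,d\Mod\le\sum_i\int\Phi_i^p\,d\Mod.
\end{equation}
For the same reason, and because $D_s(f+h)\le D_sf+D_sh$,
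\begin{equation}
\label{quasi}
[f+h]_{s,p}^p\le(1-\varepsilon)^{-p}[f]_{s,p}^p+\varepsilon^{-p}[h]_{s,p}^p\qquad(0<\varepsilon<1).
\end{equation}

By Fuglede's theorem, every $h\in W^{1,p}(\Omega)$ has a representative such that, for almost every curve, $h\circ\gamma$ is absolutely continuous and $|(h\circ\gamma)'|\le|\nabla h|\circ\gamma$ a.e. We always use this representative. For these curves, Fubini's theorem gives
\begin{equation}
\label{ftc}
D_sh(\gamma)\le\ell^{1-s}\int_0^\ell w(\sigma/\ell)\,|\nabla h|(\gamma(\sigma))\,d\sigma,\qquad w(u)=2u(1-u).
\end{equation}

Given a Borel function $\rho\ge0$, let $d_\rho(x,y)\in[0,\infty]$ be the infimum of $\int_\gamma\rho$ over the curves joining $x$ and $y$, with $d_\rho(x,x)=0$. The next lemma is well known (see \cite{HKST,JJ}).

\begin{lemma}
\label{lema1}
Let $\rho\in L^p(\Omega)$ be a nonnegative Borel function, and let $v$ be a bounded function such that $|v(x)-v(y)|\le d_\rho(x,y)$ for all $x,y\in\Omega$. Then $v$ is measurable, $v\in W^{1,p}_{\rm loc}(\Omega)$ and $|\nabla v|\le\rho$ a.e. In particular, $\{z:d_\rho(z,E)<r\}$ is measurable for every $E\subset\Omega$ and $r>0$.
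\end{lemma}
\begin{proof}
Let $x,y$ lie in a ball whose double is contained in $\Omega$. Average the hypothesis over the broken lines $[x,z]\cup[z,y]$, with $z$ in the ball of diameter $[x,y]$. This gives $|v(x)-v(y)|\le C_n|x-y|(M\rho(x)+M\rho(y))$, where $M$ is the maximal operator. Thus $v$ is continuous on each set $\{M\rho\le k\}$, and so it is measurable. For each unit vector $e$, the function $v$ is locally absolutely continuous on almost every line parallel to $e$, with $|\partial_ev|\le\rho$. The last claim follows by taking $v=\min(d_\rho(\cdot,E),r)$.
\end{proof}

We now prove a strong type estimate for Sobolev functions.

\begin{lemma}
\label{lema2}
If $h\in W^{1,p}(\Omega)$ and $0<s<1$, then
$$
[h]_{s,p}^p\le\frac{C_p}{s^{p+1}(1-s)}\,\|h\|_p^{p(1-s)}\|\nabla h\|_p^{ps},
$$
where $C_p$ depends only on $p$.
\end{lemma}
\begin{proof}
By \eqref{quasi} we may assume that $h\ge0$. For $r\in\mathbb{Z}$, set
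$$
A_r=\{h>2^{r-1}\},\qquad g_r=|\nabla h|\,\chi_{\{2^{r-1}<h<2^{r+1}\}},
$$
$$
\Phi_r(\gamma)=\Big(\int_\gamma\chi_{A_r}\Big)^{1-s}\min\Big(2^{r+1},\int_\gamma g_r\Big),\qquad\Phi=\sup_r\Phi_r.
$$

We claim that $D_sh\le4\Phi/s$ for almost every curve. Let $m$ be the minimum of $h\circ\gamma$ and let $\delta>0$. Choose $r$ with $2^r\le m+\delta<2^{r+1}$. If $h\circ\gamma$ exceeds $m+\delta$ somewhere, it crosses the interval $(\max(m,2^{r-1}),m+\delta)$, whose length is at least $\delta/2$. Hence $\int_\gamma g_r\ge\delta/2$. Also $2^{r+1}>\delta$ and $\{h>m+\delta\}\subset A_r$. Therefore $|\{h\circ\gamma>m+\delta\}|\le(2\Phi/\delta)^{1/(1-s)}$, and
$$
D_sh(\gamma)\le\frac{2}{\ell^s}\int_\gamma(h-m)\le\frac{2}{\ell^s}\int_0^\infty\min\Big(\ell,\Big(\frac{2\Phi}{\delta}\Big)^{\frac1{1-s}}\Big)\,d\delta=\frac{4\Phi}{s}.
$$

Next, fix $r$ and write $H=2^{r+1}$, $\alpha=|A_r|^{1/p}$ and $\beta=\|g_r\|_p$. If $\alpha\beta=0$, then $\Phi_r=0$ for almost every curve. Otherwise, set $\tau=H\alpha/\beta$ and $\lambda=\mu H\tau^{1-s}$, and suppose that $\Phi_r(\gamma)>\lambda$. Then
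$$
\int_\gamma\chi_{A_r}\ge\tau\mu^{\frac1{2-s}}\qquad\mbox{or}\qquad\int_\gamma g_r\ge H\mu^{\frac1{2-s}},
$$
and in any case $\int_\gamma\chi_{A_r}\ge\tau\mu^{1/(1-s)}$. By \eqref{cheb},
$$
\Mod\{\Phi_r>\lambda\}\le(\beta/H)^p\min\big(2\mu^{-\frac p{2-s}},\,\mu^{-\frac p{1-s}}\big).
$$
Using the first bound for $\mu\le1$ and the second for $\mu>1$, we get
$$
\int\Phi_r^p\,d\Mod\le\beta^p\tau^{p(1-s)}\Big(2\,\frac{2-s}{1-s}+\frac{1-s}{s}\Big)\le\frac{4}{s(1-s)}\big(2^{(r+1)p}|A_r|\big)^{1-s}\|g_r\|_p^{ps}.
$$
Finally, $\sum_r2^{(r+1)p}|A_r|\le C_p\|h\|_p^p$ and $\sum_r\|g_r\|_p^p\le2\|\nabla h\|_p^p$. The lemma follows from \eqref{sup} and H\"older's inequality.
\end{proof}

\section{Proof of Theorem \ref{teo1}}

We shall use an intermediate quantity. Given $\delta>0$ and a Borel set $S\subset\Omega$, let $\Gamma(\delta,S)$ be the family of curves whose endpoints $x,y$ lie outside $S$ and satisfy $|f(x)-f(y)|>\delta$. Set
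$$
N(t,\delta)=\inf_S\big\{|S|+t^p\Mod\Gamma(\delta,S)\big\},\qquad\mathcal{N}(t,f)^p=\int_0^\infty p\delta^{p-1}N(t,\delta)\,d\delta.
$$
Notice that $N$ is nondecreasing in $t$ and nonincreasing in $\delta$. Step 1 gives one inequality of the theorem, and Steps 2 and 5 together give the other.

\medskip

{\bf STEP 1:} We prove that $[f]_{s,p}\le C|f|_{s,p}$.

\begin{proof}
Assume that $|f|_{s,p}<\infty$. For $i\in\mathbb{Z}$ write $K_i=K(2^{-i},f)$, so that $\sum_i2^{isp}K_i^p\le C|f|_{s,p}^p$. Choose $h_i\in W^{1,p}(\Omega)$ with
$$
\|f-h_i\|_p+2^{-i}\|\nabla h_i\|_p\le2K_i.
$$
(If $K_i=0$, then $\nabla f=0$ and we take $h_i=f$.) The functions $f_i=h_{i+1}-h_i$ satisfy $\|f_i\|_p\le CK_i$ and $\|\nabla f_i\|_p\le C2^iK_i$.

Since $K_i\le\|f\|_p$, the series $\sum_{m\ge0}(|f-h_m|+|\nabla h_{-m}|)$ converges in $L^p(\Omega)$. Thus, for almost every curve, $D_s(f-h_m)\to0$ and, by \eqref{ftc}, $D_sh_{-m}\to0$ as $m\to\infty$. It follows that $D_sf\le\sum_{i\in\mathbb{Z}}D_sf_i$ for almost every curve.

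Let $s_0=s/2$, $s_1=(1+s)/2$ and
$$
\Psi_i=\max_{\nu=0,1}2^{i(s-s_\nu)}D_{s_\nu}f_i.
$$
Since $D_s=\ell^{s_\nu-s}D_{s_\nu}$, for almost every curve we have
$$
D_sf\le\sum_i\min_{\nu=0,1}(2^i\ell)^{s_\nu-s}\,\Psi_i\le C\sup_i\Psi_i.
$$
Lemma \ref{lema2}, applied with $s_0$ and $s_1$, gives $\int\Psi_i^p\,d\Mod\le C2^{isp}K_i^p$. We conclude by \eqref{sup}.
\end{proof}

\medskip

{\bf STEP 2:} We prove that $K(t,f)\le C_p\,\mathcal{N}(t,f)$ for every $t>0$.

\begin{proof}
Fix a finite number $A>\mathcal{N}(t,f)^p$. We have $\sum_j2^{jp}N(t,2^j)<2A$. Hence there are Borel sets $S_j$ and functions $\rho_j$ admissible for $\Gamma(2^j,S_j)$, $j\in\mathbb{Z}$, such that
\begin{equation}
\label{cuts}
\sum_j2^{jp}\big(|S_j|+t^p\|\rho_j\|_p^p\big)\le2A.
\end{equation}
Set $u=\sup_j2^{j+1}\chi_{S_j}$ and $g=\sup_j2^{j+1}\rho_j$, so that $\|u\|_p^p+t^p\|g\|_p^p\le2^{p+1}A$. If $2^j<|f(x)-f(y)|\le2^{j+1}$, then one of the points $x,y$ lies in $S_j$, or else $d_{\rho_j}(x,y)\ge1$. Therefore
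\begin{equation}
\label{pointwise}
|f(x)-f(y)|\le u(x)+u(y)+d_g(x,y)\qquad\mbox{for all }x,y\in\Omega.
\end{equation}
Define
$$
h(x)=\inf_{y\in\Omega}\big(f(y)+u(y)+d_g(x,y)\big).
$$
By \eqref{pointwise}, $f-u\le h\le f+u$. The truncation $h_L=\max(-L,\min(h,L))$ satisfies $|h_L(x)-h_L(y)|\le d_g(x,y)$. By Lemma \ref{lema1}, $h_L\in W^{1,p}(\Omega)$ and $|\nabla h_L|\le g$. Since $|f-h_L|\le u+(|f|-L)_+$, letting $L\to\infty$ gives $K(t,f)\le\|u\|_p+t\|g\|_p\le C_pA^{1/p}$.
\end{proof}

\medskip

{\bf STEP 3:} Let $\lambda>0$ and let $\rho^0\in L^p(\Omega)$ be admissible for $\{D_sf>\lambda\}$. We prove that there is a Borel null set $Z$ with the following property. If $\rho\ge10\rho^0$ is a Borel function with $\rho=\infty$ on $Z$, and if
$$
\rho(x)\le1/t,\qquad\rho(y)\le1/t,\qquad d_\rho(x,y)<1
$$
for some $t>0$, then
$$
|f(x)-f(y)|\le B\lambda t^{s-1},\qquad\mbox{where }B=\frac{10}{2^{1-s}-1}.
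$$

\begin{proof}
By Fubini's theorem and Lebesgue differentiation on lines, there is a Borel null set $Z$ such that, for $x\notin Z$, $\rho^0(x)$ is finite and
$$
\lim_{r\to0}\frac1r\int_0^r\big(|f(x+\sigma e_1)-f(x)|+|\rho^0(x+\sigma e_1)-\rho^0(x)|\big)\,d\sigma=0.
$$
We first show that, if $x,y\notin Z$ are joined by a curve $\gamma$ of length at most $L$, then
\begin{equation}
\label{short}
L\rho(x)+L\rho(y)+\int_\gamma\rho<10\quad\Longrightarrow\quad|f(x)-f(y)|\le5\lambda L^{s-1}.
\end{equation}
For large $m$, let $\eta_m$ be the closed curve of length $L$ that runs $m$ times back and forth along $[x,x+\frac{L}{2m}e_1]$. Then $\int_{\eta_m}\rho^0\to L\rho^0(x)$ and $\int_{\eta_m}|f-f(x)|\to0$. Define $\zeta_m$ in the same way at $y$, and let $\gamma_m$ be the concatenation of $\eta_m$, $\gamma$ and $\zeta_m$. For large $m$ we have $\int_{\gamma_m}\rho^0<1$, and so, by admissibility,
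$$
\lambda\ge D_sf(\gamma_m)\ge\frac{2}{(3L)^{1+s}}\int_{\eta_m}\int_{\zeta_m}|f(x')-f(y')|\longrightarrow\frac{2L^{1-s}}{3^{1+s}}\,|f(x)-f(y)|.
$$
This proves \eqref{short}.

Now let $x\ne y$ be as in the statement, and let $\gamma$ go from $x$ to $y$ with $\int_\gamma\rho<1$. Let $m\ge0$ be the least integer with $\ell(\gamma)\le2^{m+1}t$. Put $x_0=x$ and, for $1\le k\le m$, choose $x_k\in\gamma([2^{k-1}t,2^kt])$ with $\rho(x_k)\le1/(2^{k-1}t)$. Choose $y_0,\dots,y_m$ in the same way, starting from the other end. None of these points is in $Z$.

We apply \eqref{short} to the pairs $(x_{k-1},x_k)$ and $(y_{k-1},y_k)$ with $L=2^kt$, and to $(x_m,y_m)$ with $L=2^{m+1}t$. In each case the sum on the left of \eqref{short} is at most $9$. Adding up,
$$
|f(x)-f(y)|\le10\lambda\sum_{k\ge1}(2^kt)^{s-1}=B\lambda t^{s-1}.
$$
\end{proof}

\medskip

For the last two steps, assume that $[f]_{s,p}^p<A<\infty$. As in Step 2, we can choose $\rho_j^0$ admissible for $\{D_sf>2^j\}$, $j\in\mathbb{Z}$, with $\sum_j2^{jp}\|\rho_j^0\|_p^p\le2A$. Set
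$$
\rho_j=10\sup_{i\ge j}2^{(i-j)/2}\rho_i^0,
$$
and redefine all these functions as $\infty$ on the union of the null sets given by Step 3. Then
\begin{equation}
\label{rho}
\rho_{j+4}\le\frac{\rho_j}{4}\qquad\mbox{and}\qquad\sum_j2^{jp}\|\rho_j\|_p^p\le CA.
\end{equation}
Write $d_j=d_{\rho_j}$ and, for $j,k\in\mathbb{Z}$,
$$
t_k=32^{k/(1-s)},\qquad\delta_{j,k}=B2^jt_k^{s-1},\qquad E_{j,k}=\{\rho_j\le1/t_k\}.
$$
Notice that $\delta_{j+4,k+1}=\delta_{j,k}/2$. By Step 3,
\begin{equation}
\label{osc}
x,y\in E_{j,k},\quad d_j(x,y)<1\quad\Longrightarrow\quad|f(x)-f(y)|\le\delta_{j,k}.
\end{equation}
The sets $U_{j,k}=\{z:d_j(z,E_{j,k})<1/4\}$ decrease with $k$ and are measurable by Lemma \ref{lema1}. Let $R_{j,k}$ be a Borel set that contains $U_{j,k}\setminus U_{j,k+1}$ and differs from it by a null set, and put $\sigma_{j,k}=\rho_j\chi_{R_{j,k}}$. This splits $\rho_j$ among the scales $t_k$ without repetition:
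\begin{equation}
\label{split}
\sum_k\|\sigma_{j,k}\|_p^p\le\|\rho_j\|_p^p.
\end{equation}

\medskip

{\bf STEP 4:} Let $\gamma$ be a curve with $\int_\gamma\rho_j<\infty$ whose endpoints $x,y$ lie in $E_{j,k}$ and satisfy $|f(x)-f(y)|>4\delta_{j,k}$. We prove that
$$
\int_\gamma\sigma_{j+4m,k+m}\ge\frac18\qquad\mbox{for some }m\ge0.
$$

\begin{proof}
Write $j_m=j+4m$, $k_m=k+m$ and $\delta_m=\delta_{j_m,k_m}=2^{-m}\delta_{j,k}$. We say that stage $m$ is reached if there are $x_m,y_m\in E_{j_m,k_m}$ such that
$$
d_{j_m}(x,x_m)<\tfrac18,\qquad d_{j_m}(y,y_m)<\tfrac18,\qquad|f(x_m)-f(y_m)|>4\delta_m.
$$
Stage $0$ is reached, with $x_0=x$ and $y_0=y$. If stage $m$ is reached, then $d_{j_m}(x_m,y_m)\ge1$ by \eqref{osc}, and therefore
\begin{equation}
\label{long}
\int_\gamma\rho_{j_m}\ge\frac34.
\end{equation}
On the other hand, $\int_\gamma\rho_{j_m}\le4^{-m}\int_\gamma\rho_j$ by \eqref{rho}. So there is a last stage that is reached. Call it $m$, and let $E'=E_{j_m,k_m+1}$.

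Suppose that there were $x',y'\in E'$ with $d_{j_m}(x,x')<1/2$ and $d_{j_m}(y,y')<1/2$. Since $E'\subset E_{j_m,k_m}$ and $d_{j_m}(x_m,x')<1$, \eqref{osc} gives $|f(x_m)-f(x')|\le\delta_m$. Likewise $|f(y_m)-f(y')|\le\delta_m$. Hence
$$
|f(x')-f(y')|>2\delta_m=4\delta_{m+1}.
$$
Moreover, \eqref{rho} shows that $E'\subset E_{j_{m+1},k_{m+1}}$, that $d_{j_{m+1}}(x,x')<1/8$ and that $d_{j_{m+1}}(y,y')<1/8$. Thus stage $m+1$ would be reached, which is a contradiction.

By symmetry, we may then assume that $d_{j_m}(x,E')\ge1/2$. By \eqref{long}, $\gamma$ has an arc starting at $x$ on which the integral of $\rho_{j_m}$ equals $1/8$. Every point $z$ of this arc satisfies $d_{j_m}(z,x_m)<1/4$ and $d_{j_m}(z,E')\ge3/8$. So the arc lies in $U_{j_m,k_m}\setminus U_{j_m,k_m+1}$, and the claim follows.
\end{proof}

\medskip

{\bf STEP 5:} We prove that
\begin{equation}
\label{main}
\int_0^\infty\frac{\mathcal{N}(t,f)^p}{t^{sp}}\,\frac{dt}{t}\le C[f]_{s,p}^p.
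\end{equation}

\begin{proof}
Take $S=\Omega\setminus E_{j,k}$ in the definition of $N(t_k,4\delta_{j,k})$. The curves with $\int_\gamma\rho_j=\infty$ have modulus zero, so Step 4 and \eqref{cheb} give
$$
N(t_k,4\delta_{j,k})\le|\{\rho_j>1/t_k\}|+(8t_k)^p\sum_{m\ge0}\|\sigma_{j+4m,k+m}\|_p^p.
$$
We multiply by $t_k^{-sp}\delta_{j,k}^p=B^p2^{jp}t_k^{-p}$ and sum over $k$. Since $\sum_kt_k^{-p}|\{\rho_j>1/t_k\}|\le2\|\rho_j\|_p^p$, it follows from \eqref{split} and \eqref{rho} that
$$
\sum_kt_k^{-sp}\delta_{j,k}^p\,N(t_k,4\delta_{j,k})\le C2^{jp}\sum_{m\ge0}\|\rho_{j+4m}\|_p^p\le C2^{jp}\|\rho_j\|_p^p.
$$
As $\delta_{j+1,k}=2\delta_{j,k}$, we have $\mathcal{N}(t_k,f)^p\le\sum_j(8\delta_{j,k})^pN(t_k,4\delta_{j,k})$. Summing over $j$ and using \eqref{rho} again,
$$
\sum_kt_k^{-sp}\mathcal{N}(t_k,f)^p\le CA.
$$
Since $\mathcal{N}$ is nondecreasing in $t$ and $A>[f]_{s,p}^p$ is arbitrary, we obtain \eqref{main}. Together with Step 2, this gives $|f|_{s,p}\le C[f]_{s,p}$ and completes the proof of the theorem.
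\end{proof}

\begin{remark}
Apart from Fuglede's theorem, the Euclidean structure was used only in Lemma \ref{lema1} and in \eqref{short}. Consider a complete separable metric space with a $\sigma$-finite Borel measure. Call a curve any $1$-Lipschitz map defined on an interval $[0,\ell]$, keep the definition $\int_\gamma\rho=\int_0^\ell\rho(\gamma(\sigma))\,d\sigma$, and replace $W^{1,p}$ by the Newtonian space of \cite{HKST}. In \eqref{short} one can now take $\eta_m$ and $\zeta_m$ constant. The sets $U_{j,k}$ and the strict sublevel sets of the function $h$ in Step 2 are analytic, hence measurable. With these changes the same proof gives Theorem \ref{teo1} in this setting, with no doubling condition or Poincar\'e inequality.
\end{remark}

\section{Proof of Theorem \ref{teo2}}

We assume throughout that $s\ge1/2$. By Lemma \ref{lema2},
\begin{equation}
\label{unif}
(1-s)[h]_{s,p}^p\le C_p\|h\|_{W^{1,p}(\Omega)}^p.
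\end{equation}
In view of \eqref{quasi} and \eqref{unif}, each of the inequalities in Steps 1 and 2 below need only be checked on a dense subset of $W^{1,p}(\Omega)$. We shall also use that, for every $\lambda_0>0$,
\begin{equation}
\label{int}
(1-s)\int_0^{\lambda_0}p\lambda^{p-1}\lambda^{-\frac{p}{2-s}}\,d\lambda=(2-s)\lambda_0^{\frac{p(1-s)}{2-s}}\longrightarrow1\qquad\mbox{as }s\nearrow1.
\end{equation}

\medskip

{\bf STEP 1:} We prove that, for $f\in W^{1,p}(\Omega)$,
$$
\limsup_{s\nearrow1}(1-s)[f]_{s,p}^p\le3^{-p}\|\nabla f\|_p^p.
$$

\begin{proof}
By truncation we may assume that $f$ is bounded. Given $\varepsilon>0$, choose a nonnegative $g_1\in C_c(\mathbb{R}^n)$ such that $g_2=\big||\nabla f|-g_1\big|$ has norm less than $\varepsilon$ in $L^p(\Omega)$. Let $L_0>0$ be such that $g_1$ oscillates by at most $\varepsilon$ on sets of diameter at most $L_0$. The weight $w$ in \eqref{ftc} is bounded by $1$ and has mean $1/3$. Hence, for almost every curve of length $\ell\le L_0$,
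$$
D_sf(\gamma)\le\ell^{1-s}\int_\gamma G,\qquad\mbox{where }G=\frac{g_1+\varepsilon}{3}+g_2.
$$

Let $\lambda\le\lambda_0=\min(1,\varepsilon L_0)^2$ and $L=\varepsilon^{-1}\lambda^{1/(2-s)}$, so that $L\le L_0$. Almost every curve with $D_sf>\lambda$ satisfies $\ell\ge L$ or $\int_\gamma G\ge\lambda L^{s-1}$. By \eqref{cheb},
$$
\Mod\{D_sf>\lambda\}\le\big(\varepsilon^p|\Omega|+\varepsilon^{-p(1-s)}\|G\|_p^p\big)\lambda^{-\frac p{2-s}}.
$$

For larger $\lambda$, let $H=2\|f\|_\infty+1$. Distinguishing the cases $\ell\ge1$ and $\ell<1$, we get $\Mod\{D_sf>\lambda\}\le|\Omega|+\lambda^{-p}\|\nabla f\|_p^p$. If $\lambda>H$, then $D_sf\le H\ell^{1-s}$ shows that every curve with $D_sf>\lambda$ has $\ell\ge(\lambda/H)^2$, so the modulus is at most $|\Omega|(H/\lambda)^{2p}$. Thus the contribution of $\lambda>\lambda_0$ to $[f]_{s,p}^p$ is bounded uniformly in $s$.

By \eqref{int}, the upper limit is at most $\varepsilon^p|\Omega|+\|G\|_p^p$. This tends to $3^{-p}\|\nabla f\|_p^p$ as $\varepsilon\to0$.
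\end{proof}

\medskip

{\bf STEP 2:} We prove that, for $f\in W^{1,p}(\Omega)$,
$$
\liminf_{s\nearrow1}(1-s)[f]_{s,p}^p\ge3^{-p}\|\nabla f\|_p^p.
$$

\begin{proof}
By the Meyers-Serrin theorem \cite{MeSe} we may assume that $f\in C^1(\Omega)$. Let $\beta<\|\nabla f\|_p^p$. There are finitely many disjoint closed cubes $Q_i\subset\Omega$, unit vectors $v_i$ and numbers $a_i>0$ such that $\nabla f\cdot v_i>a_i$ on $Q_i$ and $\sum_ia_i^p|Q_i|>\beta$. Choose disjoint open sets $V_i$, with $Q_i\subset V_i\subset\Omega$, on which these inequalities persist.

Set $\ell_i=(3\lambda/a_i)^{1/(2-s)}$. There is $\lambda_0>0$, independent of $s$, such that for $\lambda\le\lambda_0$ and $x\in Q_i$ the segment $[x,x+\ell_iv_i]$ lies in $V_i$. On this segment, $D_sf>a_i\ell_i^{2-s}/3=\lambda$. Therefore, if $\rho$ is admissible for $\{D_sf>\lambda\}$, H\"older's inequality gives
$$
1\le\ell_i^{p-1}\int_0^{\ell_i}\rho(x+\sigma v_i)^p\,d\sigma\qquad(x\in Q_i).
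$$
Integrating over $Q_i$, we get $|Q_i|\le\ell_i^p\int_{V_i}\rho^p$. Hence
$$
\Mod\{D_sf>\lambda\}\ge\sum_i|Q_i|\Big(\frac{a_i}{3\lambda}\Big)^{\frac p{2-s}}\qquad(\lambda\le\lambda_0).
$$
By \eqref{int}, the lower limit is at least $3^{-p}\beta$.
\end{proof}

\medskip

{\bf STEP 3:} We prove that, if $f\in L^p(\Omega)$ and $A=\liminf_{s\nearrow1}(1-s)[f]_{s,p}^p$ is finite, then $f\in W^{1,p}(\Omega)$. This completes the proof of the theorem.

\begin{proof}
Fix a coordinate vector $e$, an open set $U\Subset\Omega$, and $k_0$ with $2^{-k_0}<\operatorname{dist}(U,\partial\Omega)$. For $x\in U$ and $k\ge k_0$, let
$$
m_k(x)=\int_0^1\int_0^1|f(x+2^{-k}\sigma e)-f(x+2^{-k}\tau e)|\,d\sigma\,d\tau.
$$
On the segment $[x,x+2^{-k}e]$ we have $D_sf=2^{-k(1-s)}m_k(x)$. Let $\rho$ be admissible for $\{D_sf>\lambda\}$, extended by zero, and let $M_e$ be the one-sided maximal operator in the direction $e$. Then $M_e\rho\ge2^k$ on the set $G_k=\{x\in U:2^{-k(1-s)}m_k(x)>\lambda\}$. Consequently $\sum_k2^{kp}\chi_{G_k}\le2(M_e\rho)^p$. Since $p>1$, the maximal theorem gives
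$$
\sum_{k\ge k_0}2^{kp}|G_k|\le C_p\Mod\{D_sf>\lambda\}.
$$
Integrating against $p\lambda^{p-1}d\lambda$, we obtain
$$
\sum_{k\ge k_0}2^{-kp(1-s)}\|2^km_k\|_{L^p(U)}^p\le C_p[f]_{s,p}^p.
$$
For every $k_1$, $(1-s)\sum_{k\ge k_1}2^{-kp(1-s)}$ tends to $1/(p\log2)$ as $s\nearrow1$. It follows that
$$
\liminf_{k\to\infty}\|2^km_k\|_{L^p(U)}^p\le C_pA.
$$

Take $\psi\in C_c^\infty(0,1)$ with integral one, and let $f_k(x)=\int_0^1f(x+2^{-k}\sigma e)\psi(\sigma)\,d\sigma$. Then $f_k\to f$ in $L^p(U)$. Since $\psi'$ has integral zero, $|\partial_ef_k|\le\|\psi'\|_\infty2^km_k$. By weak compactness, $\partial_ef\in L^p(U)$, with a bound that does not depend on $U$. Hence $f\in W^{1,p}(\Omega)$.
\end{proof}

\section{Proof of Theorem \ref{teo3}}

Write $c_t(a,b)=C_t(\{f\le a\},\{f\ge b\})$. This function is monotone in each variable, hence measurable. We first show that $\omega$ and $\mathcal{N}$ are comparable.

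\medskip

{\bf STEP 1:} We prove that $\mathcal{N}(t,f)\le C_p\,\omega(t,f)$.

\begin{proof}
Let $a\in\mathbb{R}$ and $\delta>0$. If $f(y)-f(x)>2\delta$, there is $i\in\mathbb{Z}$ with $f(x)\le a+i\delta$ and $f(y)\ge a+(i+1)\delta$. By subadditivity,
$$
N(t,2\delta)\le\sum_ic_t(a+i\delta,a+(i+1)\delta).
$$
Integrating over $a\in(0,\delta)$ gives $\delta N(t,2\delta)\le\int_{\mathbb{R}}c_t(a,a+\delta)\,da$. It remains to multiply by $\delta^{p-2}$ and integrate in $\delta$.
\end{proof}

\medskip

{\bf STEP 2:} We prove that $\omega(t,f)\le C_p\,\mathcal{N}(t,f)$.

\begin{proof}
Let $\mathcal{N}(t,f)^p<A<\infty$, and take $S_j$ and $\rho_j$ as in \eqref{cuts}. For $j,m\in\mathbb{Z}$, set
$$
V_{j,m}=\{|f-m2^j|\le3\cdot2^j\},\qquad W_{j,m}=\{z:d_{\rho_j}(z,V_{j,m}\setminus S_j)<1/2\}.
$$
If $W_{j,m}$ meets $W_{j,m'}$, there are $x\in V_{j,m}\setminus S_j$ and $x'\in V_{j,m'}\setminus S_j$ with $d_{\rho_j}(x,x')<1$. By admissibility $|f(x)-f(x')|\le2^j$, and so $|m-m'|\le7$. Thus, for fixed $j$, both families have overlap at most $8$. Hence the numbers
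$$
\kappa_{j,m}=|S_j\cap V_{j,m}|+(2t)^p\int_{W_{j,m}}\rho_j^p\,dx
$$
satisfy $\sum_m\kappa_{j,m}\le C_p(|S_j|+t^p\|\rho_j\|_p^p)$.

Given $a<b$, let
$$
m_j=\lfloor2^{-j}a\rfloor,\qquad J=\{j:2^{j+1}\ge b-a\},\qquad S=\bigcup_{j\in J}(S_j\cap V_{j,m_j}).
$$
Let $\gamma$ join points $x,y\notin S$ with $f(x)\le a$ and $f(y)\ge b$. Choose $j$ with $2^j<f(y)-f(x)\le2^{j+1}$. Then $j\in J$ and $x,y\in V_{j,m_j}\setminus S_j$, so $\int_\gamma\rho_j\ge1$. For almost every such curve this integral is finite, and then the part of $\gamma$ in $W_{j,m_j}$ contributes at least $1/2$ to it. Applying \eqref{cheb} to a Borel majorant of $\rho_j\chi_{W_{j,m_j}}$ with the same norm, we get
$$
c_t(a,b)\le\sum_{j\in J}\kappa_{j,m_j}.
$$
Therefore, by \eqref{cuts},
$$
\omega(t,f)^p\le\sum_j\Big(\int_0^{2^{j+1}}\delta^{p-2}\,d\delta\Big)\,2^j\sum_m\kappa_{j,m}\le C_pA.
$$
\end{proof}

\medskip

{\bf STEP 3:} We prove the equivalence of norms.

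\begin{proof}
By Step 2 of Section 3 and Step 1 above, $K(t,f)\le C_p\,\omega(t,f)$. This bounds the interpolation norm by the expression in the theorem.

For the converse, let $s_0=s/2$, $s_1=(1+s)/2$ and $X_\nu=(L^p(\Omega),W^{1,p}(\Omega))_{s_\nu,p}$. By \eqref{main}, Theorem \ref{teo1} and monotonicity in $t$,
$$
\mathcal{N}(t,h)\le Ct^{s_\nu}\|h\|_{X_\nu}\qquad(\nu=0,1).
$$
Subadditivity of the modulus gives $\mathcal{N}(t,f_0+f_1)^p\le2^p\big(\mathcal{N}(t,f_0)^p+\mathcal{N}(t,f_1)^p\big)$. Hence, by Step 2,
$$
\omega(t,f)\le Ct^{s_0}K(t^{s_1-s_0},f;X_0,X_1),
$$
where the last factor is the $K$-functional of the couple $(X_0,X_1)$. Let $\theta$ be defined by $s=(1-\theta)s_0+\theta s_1$. Then $\|t^{-s}\omega(t,f)\|_{L^q(dt/t)}$ is bounded by a multiple of the norm of $f$ in $(X_0,X_1)_{\theta,q}$. By the reiteration theorem \cite[Theorem 3.5.3]{BL}, this space is $(L^p(\Omega),W^{1,p}(\Omega))_{s,q}$, with constants that do not depend on the couple. Its norm also controls $\|f\|_p$, and the proof is complete.
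\end{proof}

\end{document}
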